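\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\f}{\mathbf f}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}[2]{#1^{(#2)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Tautological bases by induction]{Tautological bases of CoHA modules\\ by induction on framing vectors}
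\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franzen and Mozgovoy proved that the cohomology of a non-commutative Hilbert scheme of any quiver has an explicit basis of monomials in tautological Chern classes.
We give a short proof of their theorem, for integral cohomology and for Chow rings.
The locus where one framing vector vanishes is again a non-commutative Hilbert scheme and, up to affine bundles, so is its complement.
The basis is then read off from the Gysin sequence.
\end{abstract}

\maketitle

\section{Introduction}
Kontsevich and Soibelman \cite{KS} attached to a quiver $Q$ with vertex set $I$ its cohomological Hall algebra (CoHA) $\cH$.
Basic examples of $\cH$-modules are the spaces
\[
\cM_\f=\bigoplus_{\bd\in\bN^I}H^*(\cN_{\bd,\f},\bQ),\qquad \f\in\bN^I,
\]
studied in \cite{So,Fr1,Fr2}.
Here $\cN_{\bd,\f}$ is the \emph{non-commutative Hilbert scheme}.
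Its points are representations of $Q$ of dimension vector $\bd$ together with a system of generators, $\f_j$ of which lie at the vertex $j$.
It carries tautological vector bundles $\cU_j$ of rank $\bd_j$.
\medskip

Reineke \cite{Re} and Engel and Reineke \cite{ER} decomposed $\cN_{\bd,\f}$ into cells labelled by trees, and its Betti numbers were expressed in \cite{ER} through a set of multi-partitions $\cS^\f(\bd)$.
A basis of monomials in the Chern classes of the $\cU_j$ was found by Franzen \cite{Fr1} for loop quivers and by Franzen and Mozgovoy \cite{FM} for all quivers.
Both papers show that the monomials are related to the classes of cell closures by a unitriangular matrix.
In \cite{FM} this requires the cell decomposition, total orders on paths and on trees, a bijection between trees and multi-partitions, and the computation of a multiplicity in a refined product of degeneracy classes.
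\medskip

The purpose of this paper is to prove the theorem of \cite{FM} without any of these tools.
We pick one of the generators, say $m$ at the vertex $i$, and distinguish two cases.
If $m=0$, we discard it.
If $m\ne0$, we split off the line $\bC m$ and replace $m$ by its images under the arrows leaving $i$.
This leads to an exact sequence
\begin{equation}\label{eq:intro}
0\to H^{*-2\bd_i}(\cN_{\bd,\f-\eps_i})\to H^*(\cN_{\bd,\f})\to H^*(\cN_{\bd-\eps_i,\f'})\to0,
\end{equation}
where $\eps_j\in\bN^I$ are the unit vectors and $\f'=\f-\eps_i+\sum_{a:i\to j}\eps_j$.
The first map multiplies a monomial in Chern classes by $c_{\bd_i}(\cU_i)$, and the second map preserves all Chern classes.
The sets $\cS^\f(\bd)$ obey the same recursion, so the theorem follows by induction.
We need no prior knowledge of the Betti numbers or of generators of the cohomology ring.
On the other hand, we do not recover the comparison with cell closures made in \cite{FM}.
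\medskip

For Grassmannians, our case distinction is the classical geometric proof of the $q$-Pascal rule, and the induction is modelled on the computation of $H^*(BU(n))$ by the Gysin sequence \cite[\S14]{MS}.
Testing whether the first generator vanishes is also the first step in the construction of the cells in \cite{Re,ER}.
The point here is that, once $\f$ is allowed to vary, this one step is enough.
Sequences of the same shape as \eqref{eq:intro} lift the Rogers--Ramanujan recursions in the theory of vertex algebras \cite{CLM,Ka}, which is related to CoHA modules of symmetric quivers in \cite{DM}; we make no use of these results.
We prove the following statement (see Theorem~\ref{th:main}).

\begin{theorem}[{Franzen--Mozgovoy \cite{FM}}]
Let $Q$ be a finite quiver, let $\bd,\f\in\bN^I$, and let $\cS^\f(\bd)$ be the set of multi-partitions defined by condition \eqref{eq:cond}.
Then the monomials
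\[
\prod_{j\in I}\prod_{k\ge1}c_k(\cU_j)^{\tp\la j_k-\tp\la j_{k+1}},\qquad \la\in\cS^\f(\bd),
\]
are a $\bZ$-basis of $H^*(\cN_{\bd,\f},\bZ)$ and of the Chow ring $A^*(\cN_{\bd,\f})$.
In particular, they are a $\bQ$-basis of $H^*(\cN_{\bd,\f},\bQ)$.
\end{theorem}

\section{Stratification of non-commutative Hilbert schemes}

\subsection{Non-commutative Hilbert schemes}
We work over $\bC$ and allow varieties to be empty.
Fix a finite quiver $Q$ with vertex set $I$ and Euler form
\[
\chi(\bd,\be)=\sum_{j\in I}\bd_j\be_j-\sum_{a:j\to k}\bd_j\be_k .
\]
For $\bd,\f\in\bN^I$, put $V_j=\bC^{\bd_j}$, $V=\bigoplus_jV_j$ and
\[
R_{\bd,\f}=\bigoplus_{a:j\to k}\Hom(V_j,V_k)\oplus\bigoplus_{j\in I}V_j^{\oplus\f_j},
\qquad G_\bd=\prod_{j\in I}\GL(V_j).
\]
Thus a point $M\in R_{\bd,\f}$ consists of linear maps $M_a$ and of \emph{framing vectors}, $\f_j$ of which lie in $V_j$.
Call an $I$-graded subspace of $V$ \emph{$M$-closed} if it contains the framing vectors and is preserved by all $M_a$.
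The point $M$ is \emph{stable} if $V$ is the only $M$-closed subspace.
Stable points form an open subset $X_{\bd,\f}\subset R_{\bd,\f}$, and the \emph{non-commutative Hilbert scheme} is the quotient
\[
\cN_{\bd,\f}=X_{\bd,\f}/G_\bd.
\]
From its construction \cite{Ki,ER} we use only that it is a smooth variety and that $X_{\bd,\f}\to\cN_{\bd,\f}$ is a principal $G_\bd$-bundle.
The \emph{tautological bundle} $\cU_j$ is the vector bundle associated with the $G_\bd$-module $V_j$.

For the rest of this section, let $i$ be a vertex with $\bd_i>0$ and $\f_i>0$.
Put
\begin{equation}\label{eq:prime}
\bd'=\bd-\eps_i,\qquad \f'=\f-\eps_i+\sum_{a:i\to j}\eps_j .
\end{equation}
Both vectors lie in $\bN^I$, and $\f'_j=\f_j-\chi(\eps_i,\eps_j)$.
Let $m(M)\in V_i$ be the last framing vector of $M$ at the vertex $i$.
The equivariant map $m:X_{\bd,\f}\to V_i$ descends to a section of $\cU_i$, also denoted by $m$.
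We write
\[
\cN=\cN_{\bd,\f}=Z\sqcup\cN^\circ,
\]
where $Z$ is the zero scheme of this section and $\cN^\circ$ is the open complement.

\subsection{The closed stratum}
\begin{lemma}\label{lm:closed}
The section $m$ is transverse to the zero section.
There is an isomorphism $Z\simeq\cN_{\bd,\f-\eps_i}$ which identifies the bundles $\cU_j|_Z$ with the tautological bundles.
\end{lemma}
\begin{proof}
The map $m:R_{\bd,\f}\to V_i$ is a linear surjection, so its restriction to the open set $X_{\bd,\f}$ is a submersion.
Its kernel is $R_{\bd,\f-\eps_i}$.
A zero framing vector has no effect on stability, hence $X_{\bd,\f}\cap\ker m=X_{\bd,\f-\eps_i}$.
Now divide by $G_\bd$.
\end{proof}

\subsection{The open stratum}
Let $\cN'=\cN_{\bd',\f'}$, with tautological bundles $\cU'_j$.
By an \emph{affine bundle} we mean a torsor under a vector bundle.

\begin{lemma}\label{lm:open}
There are an affine bundle $p:Y\to\cN^\circ$ and a vector bundle $q:Y\to\cN'$ with the same total space $Y$, such that
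\[
p^*\cU_i\simeq\cO_Y\oplus q^*\cU'_i,\qquad p^*\cU_j\simeq q^*\cU'_j\quad\text{for }j\ne i.
\]
\end{lemma}
\begin{proof}
Inside the total space of $\cU_i^\vee$, let $Y$ be the variety of linear forms $\ell$ with $\ell(m)=1$.
The projection $p:Y\to\cN^\circ$ is a torsor under the vector bundle of linear forms vanishing on $m$.
The pull-back of the principal bundle $X_{\bd,\f}\to\cN$ to $Y$ is
\[
\widetilde Y=\{(M,\ell)\in X_{\bd,\f}\times V_i^*\mid \ell(m(M))=1\}.
\]
Fix $v\in V_i$ and $\ell_0\in V_i^*$ with $\ell_0(v)=1$.
Put $V'_i=\ker\ell_0$ and $V'_j=V_j$ for $j\ne i$, so that $V=\bC v\oplus V'$.
The group $G_\bd$ acts transitively on the pairs $(w,\ell)\in V_i\times V_i^*$ with $\ell(w)=1$, and the stabilizer of $(v,\ell_0)$ is $\prod_j\GL(V'_j)=G_{\bd'}$.
Taking the fiber of the equivariant map $(M,\ell)\mapsto(m(M),\ell)$ over $(v,\ell_0)$ therefore reduces the structure group of $\widetilde Y\to Y$ to $G_{\bd'}$.
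In other words,
\[
F=\{M\in X_{\bd,\f}\mid m(M)=v\}
\]
is a principal $G_{\bd'}$-bundle over $Y$, and $p^*\cU_j$ is associated with the $G_{\bd'}$-module $V_j$.

Let us describe $F$.
Denote by $\pi:V\to V'$ the projection along $v$.
To a point $M\in R_{\bd,\f}$ with $m(M)=v$ we assign the point $M'\in R_{\bd',\f'}$ with linear maps
\[
M'_a=\pi M_a|_{V'_j},\qquad a:j\to k,
\]
and with the following framing vectors:
\begin{itemize}
\item $\pi(u)$, for every framing vector $u$ of $M$ other than the chosen one;
\item $\pi(M_av)$, for every arrow $a$ starting at $i$.
\end{itemize}
By \eqref{eq:prime}, exactly $\f'_j$ of them lie at the vertex $j$.
The only data lost in passing from $M$ to $M'$ are the components along $v$.
These are the scalars $\ell_0(u)$ for the other $\f_i-1$ framing vectors at $i$, and the linear forms $\ell_0M_a$ for the arrows ending at $i$.
They can be prescribed freely, so we have a $G_{\bd'}$-equivariant isomorphism
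\begin{equation}\label{eq:blocks}
\{M\in R_{\bd,\f}\mid m(M)=v\}\simeq R_{\bd',\f'}\times W,
\qquad W=\bC^{\f_i-1}\oplus\bigoplus_{a:j\to i}V_j^*.
\end{equation}

Every $M$-closed subspace contains $v$, so it has the form $\pi^{-1}(L')=\bC v\oplus L'$ for a graded subspace $L'\subset V'$.
A subspace of this form is $M$-closed if and only if $L'$ contains all the vectors $\pi(u)$ and $\pi(M_av)$ and is preserved by all $M'_a$, that is, if and only if $L'$ is $M'$-closed.
Hence $M$ is stable if and only if $M'$ is stable, and \eqref{eq:blocks} restricts to $F\simeq X_{\bd',\f'}\times W$.

It follows that $Y\simeq(X_{\bd',\f'}\times W)/G_{\bd'}$ is the vector bundle over $\cN'$ associated with $W$.
Let $q$ be its projection.
Then $q^*\cU'_j$ is associated with $F\to Y$ and the module $V'_j$.
The last assertion holds because $V_i=\bC v\oplus V'_i$ as a $G_{\bd'}$-module, with $v$ invariant, and $V_j=V'_j$ for $j\ne i$.
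\end{proof}

\section{Multi-partitions}

\subsection{The indexing set}
A \emph{multi-partition of length $\bd$} is a family of integer sequences
\[
\la=(\tp\la j)_{j\in I},\qquad \tp\la j_1\ge\dots\ge\tp\la j_{\bd_j}\ge0 .
\]
We use the conventions $\tp\la j_0=+\infty$ and $\tp\la j_k=0$ for $k>\bd_j$.
Following \cite{ER} and \cite[\S3.1]{FM}, let $\cS^\f(\bd)$ consist of those $\la$ with the following property.
For every $\be\in\bN^I$ with $\be<\bd$ (that is, $\bd-\be\in\bN^I\setminus\{0\}$),
\begin{equation}\label{eq:cond}
\tp\la j_{\bd_j-\be_j}<\f_j-\chi(\be,\eps_j)\qquad\text{for some }j\in I.
\end{equation}

\subsection{Recursion for multi-partitions}
Let $\bd_i,\f_i>0$ and let $\bd',\f'$ be given by \eqref{eq:prime}.
For $\mu$ of length $\bd$, define $\mu^+$ by adding $1$ to each of the $\bd_i$ parts of $\tp\mu i$.
For $\nu$ of length $\bd'$, define $\nu^0$ by appending a zero part to $\tp\nu i$.
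A multi-partition $\la$ of length $\bd$ equals $\mu^+$ for a unique $\mu$ if $\tp\la i_{\bd_i}>0$, and equals $\nu^0$ for a unique $\nu$ otherwise.

\begin{lemma}\label{lm:partitions}
We have
\[
\cS^\f(\bd)=\{\mu^+\mid\mu\in\cS^{\f-\eps_i}(\bd)\}\sqcup\{\nu^0\mid\nu\in\cS^{\f'}(\bd')\}.
\]
\end{lemma}
\begin{proof}
Let $\la=\mu^+$.
Replacing $(\la,\f)$ by $(\mu,\f-\eps_i)$ does not change the inequality in \eqref{eq:cond} for $j\ne i$, and lowers both sides by $1$ for $j=i$ (an infinite left side stays infinite).
So $\la\in\cS^\f(\bd)$ if and only if $\mu\in\cS^{\f-\eps_i}(\bd)$.

Let $\la=\nu^0$.
If $\be_i=0$, then \eqref{eq:cond} holds with $j=i$, since the left side is $0$ and the right side is $\f_i+\sum_{a:k\to i}\be_k>0$.
The remaining vectors $\be<\bd$ are $\be=\be'+\eps_i$ with $\be'\in\bN^I$, $\be'<\bd'$.
For them we have
\[
\tp\la j_{\bd_j-\be_j}=\tp\nu j_{\bd'_j-\be'_j},\qquad
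\f_j-\chi(\be,\eps_j)=\f'_j-\chi(\be',\eps_j),\qquad j\in I.
\]
So $\la\in\cS^\f(\bd)$ if and only if $\nu\in\cS^{\f'}(\bd')$.
\end{proof}

\section{Gysin sequences and tautological classes}

\subsection{Cohomology and Chow rings}
From now on cohomology has integer coefficients.
We need three standard facts about a smooth variety $X$.
\begin{enumerate}
\item[(A)]
Let $\iota:Z\hookrightarrow X$ be the zero scheme of a transverse section of a vector bundle $E$ of rank $r$.
Then there are exact sequences
\begin{gather*}
\dots\to H^{n-1}(X\setminus Z)\to H^{n-2r}(Z)\xrightarrow{\iota_*}H^n(X)\to H^n(X\setminus Z)\to\cdots,\\
A^{n-r}(Z)\xrightarrow{\iota_*}A^n(X)\to A^n(X\setminus Z)\to0,
\end{gather*}
and $\iota_*\iota^*x=c_r(E)\,x$ in both theories \cite[Prop.~1.8, Prop.~14.1, \S19.1]{Fu}.
\item[(B)]
Pull-back along an affine bundle $Y\to X$, in particular along a vector bundle, is an isomorphism on cohomology (the projection is a homotopy equivalence) and on Chow rings \cite[Thm.~57.13]{EKM}.
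\item[(C)]
The cycle map $A^*(X)\to H^{2*}(X)$ is a ring homomorphism which preserves Chern classes \cite[\S\S19.1--19.2]{Fu}.
\end{enumerate}

\subsection{Tautological bases}
For a multi-partition $\la$ and a family $\cE=(\cE_j)_{j\in I}$ of vector bundles on a smooth variety, put
\[
c_\la(\cE)=\prod_{j\in I}\prod_{k\ge1}c_k(\cE_j)^{\tp\la j_k-\tp\la j_{k+1}}.
\]
This class lies in $H^{2|\la|}$, respectively $A^{|\la|}$, where $|\la|$ is the sum of all parts of $\la$.

\begin{theorem}\label{th:main}
For all $\bd,\f\in\bN^I$, the classes $c_\la(\cU)$ with $\la\in\cS^\f(\bd)$ are a $\bZ$-basis of $H^*(\cN_{\bd,\f})$ and of $A^*(\cN_{\bd,\f})$.
\end{theorem}
\begin{proof}
We use induction on the pair $(\sum_j\bd_j,\sum_j\f_j)$, ordered lexicographically.

If $\bd=0$, then $\cN_{\bd,\f}$ is a point and $\cS^\f(\bd)$ consists of the empty multi-partition, whose class is $1$.
Suppose that $\bd\ne0$ and $\bd_j\f_j=0$ for all $j$.
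Then all framing vectors vanish, so $\cN_{\bd,\f}$ is empty.
The set $\cS^\f(\bd)$ is empty too, since \eqref{eq:cond} fails for $\be=0$: for each $j$, either its left side is $+\infty$ or its right side is $0$.

Otherwise, choose a vertex $i$ with $\bd_i,\f_i>0$.
Consider the stratification $\cN=Z\sqcup\cN^\circ$ and the embedding $\iota:Z\hookrightarrow\cN$.
The induction hypothesis applies to $(\bd,\f-\eps_i)$ and to $(\bd',\f')$.

By Lemma~\ref{lm:closed}, the classes $\iota^*c_\mu(\cU)$ with $\mu\in\cS^{\f-\eps_i}(\bd)$ are a basis of $H^*(Z)$ and of $A^*(Z)$.
By (A), they satisfy
\begin{equation}\label{eq:closed}
\iota_*\iota^*c_\mu(\cU)=c_{\bd_i}(\cU_i)\,c_\mu(\cU)=c_{\mu^+}(\cU).
\end{equation}
A trivial summand does not affect Chern classes, so Lemma~\ref{lm:open} gives
\begin{equation}\label{eq:open}
p^*\bigl(c_{\nu^0}(\cU)|_{\cN^\circ}\bigr)=q^*c_\nu(\cU').
\end{equation}
As $p^*$ and $q^*$ are isomorphisms by (B), the classes $c_{\nu^0}(\cU)$ with $\nu\in\cS^{\f'}(\bd')$ restrict to a basis of $H^*(\cN^\circ)$ and of $A^*(\cN^\circ)$.

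In particular, $Z$ and $\cN^\circ$ have no odd cohomology.
The connecting maps in (A) therefore vanish, and we obtain the exact sequence
\[
0\to H^{*-2\bd_i}(Z)\xrightarrow{\iota_*}H^*(\cN)\to H^*(\cN^\circ)\to0,
\]
which is \eqref{eq:intro}.
The classes $c_{\mu^+}(\cU)$ are the images of a basis of the left term, and the classes $c_{\nu^0}(\cU)$ lift a basis of the right term.
Together they are a basis of $H^*(\cN)$.
By Lemma~\ref{lm:partitions}, they are exactly the classes $c_\la(\cU)$ with $\la\in\cS^\f(\bd)$.

In the same way, the second sequence in (A) shows that these classes span $A^*(\cN)$.
They are linearly independent there by (C), because their images in $H^*(\cN)$ are.
\end{proof}

\begin{remark}
Apart from their degrees and the case $\bd=0$, the classes $c_\la$ enter the proof only through \eqref{eq:closed} and \eqref{eq:open}.
Schur polynomials in $n$ variables satisfy the corresponding identities
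\[
s_{\mu+(1^n)}=x_1\cdots x_n\,s_\mu,\qquad
s_{(\nu,0)}(x_1,\dots,x_{n-1},0)=s_\nu(x_1,\dots,x_{n-1}).
\]
Hence Theorem~\ref{th:main} remains true if $c_\la(\cU)$ is replaced by $\prod_js_{\tp\la j}(\cU_j)$, where $s_{\tp\la j}$ is evaluated at the Chern roots of $\cU_j$.
\end{remark}

\subsection{Quivers with one vertex}
Let $Q$ have one vertex and $g$ loops, and let $B(d,f)$ be the set of monomials in $c_k=c_k(\cU)$ given by Theorem~\ref{th:main}.
Then $B(0,f)=\{1\}$ and $B(d,0)=\varnothing$ for $d>0$, while
\[
B(d,f)=c_d\cdot B(d,f-1)\ \sqcup\ B(d-1,f+g-1),\qquad d,f>0.
\]

\begin{example}
For $g=0$, the variety $\cN_{d,f}$ is the Grassmannian of $d$-dimensional quotients of $\bC^f$.
The set $B(d,f)$ consists of the monomials in $c_1,\dots,c_d$ with at most $f-d$ factors.
Counting them by degree turns the recursion into the $q$-Pascal rule.
\end{example}

\begin{example}
For $g=2$ we find
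\[
B(3,1)=B(2,2)=c_2\cdot B(1,2)\sqcup B(1,3)=\{c_2,\ c_1c_2\}\sqcup\{1,\ c_1,\ c_1^2\}.
\]
These monomials correspond to the five partitions listed in \cite[\S6.5]{FM}.
\end{example}

\begin{thebibliography}{99}

\bibitem{CLM}
S.~Capparelli, J.~Lepowsky, and A.~Milas,
\emph{The Rogers--Ramanujan recursion and intertwining operators},
arXiv:math/0211265.

\bibitem{DM}
V.~Dotsenko and S.~Mozgovoy,
\emph{DT invariants from vertex algebras},
arXiv:2108.10338.

\bibitem{EKM}
R.~Elman, N.~Karpenko, and A.~Merkurjev,
\emph{The algebraic and geometric theory of quadratic forms},
AMS Colloquium Publications, vol.~56, 2008.

\bibitem{ER}
J.~Engel and M.~Reineke,
\emph{Smooth models of quiver moduli},
Math. Z. \textbf{262} (2009), 817--848, arXiv:0706.4306.

\bibitem{Fr1}
H.~Franzen,
\emph{On cohomology rings of non-commutative Hilbert schemes and CoHa-modules},
arXiv:1312.1499.

\bibitem{Fr2}
H.~Franzen,
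\emph{On the semi-stable CoHa and its modules arising from smooth models},
arXiv:1502.04327.

\bibitem{FM}
H.~Franzen and S.~Mozgovoy,
\emph{Tautological bases of CoHA modules},
arXiv:2111.10114.

\bibitem{Fu}
W.~Fulton,
\emph{Intersection theory},
second ed., Springer, 1998.

\bibitem{Ka}
K.~Kawasetsu,
\emph{Rogers--Ramanujan exact sequences and free representations over free generalized vertex algebras},
arXiv:2401.17931.

\bibitem{Ki}
A.~D.~King,
\emph{Moduli of representations of finite-dimensional algebras},
Quart. J. Math. Oxford Ser. (2) \textbf{45} (1994), 515--530.

\bibitem{KS}
M.~Kontsevich and Y.~Soibelman,
\emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants},
Commun. Number Theory Phys. \textbf{5} (2011), 231--352.

\bibitem{MS}
J.~Milnor and J.~Stasheff,
\emph{Characteristic classes},
Annals of Mathematics Studies, vol.~76, Princeton University Press, 1974.

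\bibitem{Re}
M.~Reineke,
\emph{Cohomology of non-commutative Hilbert schemes},
Algebr. Represent. Theory \textbf{8} (2005), 541--561, arXiv:math/0306185.

\bibitem{So}
Y.~Soibelman,
\emph{Remarks on cohomological Hall algebras and their representations},
Arbeitstagung Bonn 2013, Progr. Math., vol.~319, Birkh\"auser, 2016, 355--385.

\end{thebibliography}
\end{document}
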